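\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true,citecolor=blue]{hyperref}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\Dinj}{\boldsymbol{\Delta}_{\mathrm{inj}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CSS}{\mathrm{CSS}}
\newcommand{\Segnu}{\mathrm{Seg}_{\mathrm{nu}}}
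\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Strqu}{\mathrm{Str}_{\mathrm{qu}}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}

\title{Segal Spaces, Grids, and Strict Semicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a cubical form of Simpson's weak-unit conjecture in all
  dimensions: for $0\leq n\leq\infty$, the $\infty$-category of
  $(\infty,n)$-categories is a localization of an ordinary category of
  set-based structures in which all compositions are strictly
  associative and satisfy strict interchange, and only the identities
  are weak. The main step is to show that freely generated non-unital
  multiple Segal spaces are discrete.
\end{abstract}

\maketitle

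\tableofcontents

\section{Introduction}

A bicategory can always be replaced by an equivalent strict
$2$-category. One dimension higher this is no longer possible. By the
Eckmann--Hilton argument the endomorphisms of an identity in a strict
$3$-category commute on the nose, and as a result strict $3$-groupoids
miss the $3$-type of the $2$-sphere. Since this argument depends on the
identities, Simpson \cite{Simpson} conjectured that they are the only
obstacle: every weak higher category should be equivalent to one where
composition is strictly associative and satisfies strict interchange,
while identities exist only up to equivalence.

As Henry points out in \cite[\S 1]{Henry}, there is a version of this
conjecture for each choice of cell shapes (globes, cubes, simplices, and
so on), because the different descriptions of strict higher categories
cease to agree once identities are removed. Kock \cite{KockFair}
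formulated a globular version, and Joyal and Kock \cite{JoyalKock} proved
a form of it for simply connected $3$-types. Henry \cite{Henry} proved a
version for $\infty$-groupoids, in which one composes ball-shaped pasting
diagrams. Chanavat and Hadzihasanovic \cite{CH} obtained a theorem of the
same kind for their diagrammatic model of $(\infty,n)$-categories, but
that model is not known to agree with the standard ones for general $n$.
For the standard notion of $(\infty,n)$-category, we know of no version of
the conjecture that has been proved in all dimensions. What is available
is its homotopy-coherent counterpart: extending work of Lurie and
Harpaz~\cite{Harpaz}, Haugseng \cite{Haugseng} showed that an $n$-fold
Segal space can be recovered from its underlying non-unital structure.

We will show that, once the identities have been discarded in this way,
all the remaining structure can be made strict. Our strict objects are
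the set-valued case of Haugseng's non-unital multiple Segal objects, that
is, Ehresmann's multiple categories \cite{Ehresmann} without identities.
Explicitly, a \emph{strict multiple semicategory} $Y$ has
\begin{itemize}
\item a set $Y_S$ of \emph{cubes} for every finite set $S$ of positive
  integers (the \emph{directions} of the cube),
\item source and target maps $Y_S\to Y_{S\setminus i}$ for $i\in S$,
  commuting for distinct directions,
\item associative compositions
  $\circ_i\colon Y_S\times_{Y_{S\setminus i}}Y_S\to Y_S$, compatible with
  sources and targets and satisfying
  $(a\circ_i b)\circ_j(c\circ_i d)=(a\circ_j c)\circ_i(b\circ_j d)$ for
  $i\neq j$.
\end{itemize}
A \emph{$k$-cell} is a cube with directions $\{1,\ldots,k\}$. Its faces in
direction $k$ are its source and target, and its other faces stand in for
the identities that a globe would have there. We call $Y$
\emph{quasi-unital} if it has a set of cells, the \emph{equivalences},
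such that certain open boxes can be filled and composing with
equivalences changes a diagram only up to homotopy
(Definition~\ref{def:qu}). This set is unique if it exists, so
quasi-unitality is a property. A morphism is a \emph{cover} if it is
surjective on cubes with any prescribed boundary. Our main result is the
following cubical\footnote{Warning~\ref{warn:globular} explains how this
  differs from the globular formulations.} form of Simpson's conjecture.

\begin{thm}\label{main}
  For $0\leq n\leq\infty$, let $\Strqu^n$ be the ordinary category of
  quasi-unital strict multiple semicategories whose cells of dimension
  $>n$ are equivalences, and strict morphisms that preserve equivalences.
  There is a functor $T\colon\Strqu^n\to\Cat_{(\infty,n)}$ that induces an
  equivalence of $\infty$-categories
  \[ \Strqu^n[\mathrm{covers}^{-1}]\isoto\Cat_{(\infty,n)}. \]
  Moreover, there is a natural cover $Y\to TY$, compatible with all
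  compositions.
\end{thm}

Here $\Cat_{(\infty,n)}$ is the $\infty$-category of complete $n$-fold
Segal spaces. The last sentence says that $Y$ presents $TY$ in the naive
sense: every $k$-morphism of $TY$ is represented by a single $k$-cell of
$Y$, with any prescribed lift of its boundary, and $k$-morphisms are
composed by the strict operations of $Y$. This holds for all $k$,
including the invertible range $k>n$. When $n=0$ no axiom about identities
is needed at all: strict multiple semicategories in which every open box
has a filler model all homotopy types (Corollary~\ref{spaces}). The
corresponding statement with strict identities is false
(Proposition~\ref{strictunits}).

The heart of the proof is a coherence theorem. In a free semigroup every
word has a finest factorization, and all other factorizations are obtained
from it by omitting some cuts. Dawson and Par\'e \cite{DawsonPare} studied
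the analogous decompositions of tiled rectangles in order to prove a
general associativity law for double categories. In \S\ref{sec:free} we
show that, in the absence of identities, a freely generated cube of any
dimension has a finest decomposition as a grid, even if the faces of the
generators are themselves composites. This implies that the free strict
object is also the free homotopy-coherent one, and gives:

\begin{thm}\label{introcover}
  Every non-unital multiple Segal space, with finitely or infinitely many
  directions, admits a cover by a strict one.
\end{thm}

In \S\ref{sec:segal} we go in the opposite direction, using box fillers to
build a non-unital Segal space from a strict object, and we prove that
this construction is a localization. Identities enter only in
\S\ref{sec:units}, where we apply Haugseng's theorem to deduce
Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

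This section fixes our conventions for multi-semisimplicial objects and
collects the main results that we need from the literature.

\begin{notation}
  The elements of $\N=\{1,2,\ldots\}$ are called \emph{directions}, and we
  put $\ang{k}=\{1,\ldots,k\}$ and $\ang{\infty}=\N$. For $I\subseteq\N$,
  let $\Dinj^I$ be the category of finitely supported families
  $\bk=(k_i)_{i\in I}$ of non-negative integers, where a morphism
  $\bk\to\bl$ is a family of order-preserving injections $[k_i]\to[l_i]$.
  A morphism is \emph{inert} if each component is the inclusion of a
  subinterval, and \emph{active} if each component preserves both
  endpoints. The category $\Dinj^I$ is weakly contractible, being a
  filtered union of finite powers of $\Dinj$.

  We write $\PSh^I$ for the $\infty$-category of presheaves of spaces on
  $\Dinj^I$, $\Delta^{\bk}$ for the representables, and $X(K)$ for
  $\Map(K,X)$. Set-valued presheaves are called \emph{discrete}, and their
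  elements \emph{simplices}. Their filtered colimits and their pushouts
  along injections are also colimits in $\PSh^I$. For disjoint $I$ and $J$
  we have an external product
  $\boxtimes\colon\PSh^I\times\PSh^J\to\PSh^{I\cup J}$, and a restriction
  $X\mapsto X|_I$ given by setting $k_j=0$ for $j\in J$. If $K\in\PSh^I$
  and $X\in\PSh^{I\cup J}$, then $X(K)$ means $X|_I(K)$.
\end{notation}

\begin{defn}
  We will use the following discrete presheaves.
  \begin{itemize}
  \item The \emph{spine} $\Sp^{\bk}\subseteq\Delta^{\bk}$ is the external
    product of the chains of edges $0\to1\to\cdots\to k_i$.
  \item $\Lambda^{\bk}\subset\Delta^{\bk}$ consists of the maps to $\bk$
    that are not active. It is the union of the proper inert faces.
  \item For a finite set $S$ of directions, $\square^S$ is represented by
    the indicator function of $S$. In this case we write $\partial\square^S$
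    for $\Lambda^{\bk}$. The points of $X_S:=X(\square^S)$ are the
    \emph{cubes of type $S$}, and those of $X_{\ang{k}}$ are the
    \emph{$k$-cells}.
  \item A \emph{box of type $S$, open in direction $j\in S$}, is obtained
    from $\partial\square^S$ by removing one of the two cubes of type
    $S\setminus j$. We say that $X$ \emph{fills} the box if every map from
    it to $X$ extends to $\square^S$.
  \item A \emph{graph} is a discrete presheaf whose simplices are all
    cubes.
  \end{itemize}
\end{defn}

An inclusion of graphs is built by attaching cubes along their boundaries.
Its pushout-product with a box inclusion that involves other directions
and is open in direction $j$ is therefore built by filling boxes open in
direction $j$.

\begin{defn}
  An \emph{$I$-fold semicategory} is an object of $\PSh^I$ that satisfies
  the Segal condition in each variable. It is \emph{strict} if it is
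  discrete. A \emph{Segal equivalence} is a map in $\PSh^I$ for which all
  $I$-fold semicategories are local.
\end{defn}

\begin{remark}\label{segaleq}
  The $\ang{n}$-fold semicategories are the non-unital $n$-uple Segal
  spaces of \cite{Haugseng}, and the strict $\N$-fold semicategories are
  the structures described in the introduction. Segal equivalences are
  stable under pushout-products with maps in other directions. It follows
  that $X$ is a semicategory if and only if it is local for all the spine
  inclusions. It also follows that $\Lambda^{\bk}\to\Delta^{\bk}$ is a
  Segal equivalence as soon as some $k_i\geq2$: it is the pushout-product
  of the maps $\Lambda^{k_i}\to\Delta^{k_i}$, and in one variable
  $X(\Lambda^k)\simeq X_{k-1}\times_{X_{k-2}}X_{k-1}$ for $k\geq2$.
\end{remark}

\begin{defn}
  A map $X\to X'$ of $I$-fold semicategories is a \emph{cover} if
  \[ X_S\to X(\partial\square^S)\times_{X'(\partial\square^S)}X'_S \]
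  is surjective on $\pi_0$ for every finite $S\subseteq I$. Equivalently,
  it has the right lifting property for all inclusions of graphs.
\end{defn}

Covers are closed under composition, pullback, filtered colimits, and
restriction to fewer directions.

\begin{remark}\label{constant}
  Let $J\subseteq I$, and suppose that both face maps
  $X_S\to X_{S\setminus j}$ of a semicategory $X$ are equivalences
  whenever $j\in S\cap J$. By the Segal condition $X$ then inverts all
  morphisms of $\Dinj^J$. As this category is weakly contractible, $X$ is
  \emph{constant} in the directions of $J$. Such an $X$ fills all boxes
  open in these directions, and hence so does any $Y$ with a cover
  $Y\to X$.
\end{remark}

\begin{defn}
  For $n\leq\infty$, an $\ang{n}$-fold semicategory $X$ is \emph{globular}
  if both face maps $X_S\to X_{S\setminus j}$ are equivalences whenever
  $j\in S$ and $\ang{j}\not\subseteq S$. We write $\Segnu^n$ for the
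  $\infty$-category of these.
\end{defn}

For finite $n$, the same definition with degeneracies gives the $n$-fold
Segal spaces of \cite{Barwick}. Such an object is \emph{complete} if for
$1\leq k\leq n$ the degeneracy $X_{\ang{k-1}}\to X_{\ang{k}}$ is an
equivalence onto the space of invertible $k$-cells. We write
$\Cat_{(\infty,n)}=\CSS^n$ for the $\infty$-category of complete $n$-fold
Segal spaces, and $\Cat_{(\infty,\infty)}=\CSS^\infty$ for their limit
along the restriction functors. The $\infty$-category $\Cat_{(\infty,n)}$
is then the full subcategory of $\CSS^\infty$ on the objects whose cells
of dimension $>n$ are invertible. A \emph{subcategory} is always assumed
to contain all equivalences out of its objects.

\begin{thm}[Haugseng, {\cite[Theorems 1.1 and 4.14]{Haugseng}}]\label{haugseng}
  Let $\mathcal C$ be an $\infty$-category with finite limits, and let $X$
  be a semisimplicial object of $\mathcal C$ satisfying the Segal
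  condition. Call a map $u\colon X_0\to X_1$ over $X_0\times X_0$ a
  \emph{quasi-unit} if left and right composition with $u$ are homotopic
  to $\id_{X_1}$; such a map is unique up to homotopy.
  \begin{enumerate}[(i)]
  \item Forgetting degeneracies identifies the category objects in
    $\mathcal C$ with the subcategory of those $X$ that admit a
    quasi-unit, and those maps that commute with quasi-units compatibly
    with the projections to $X_0\times X_0$.
  \item Forgetting degeneracies identifies $n$-fold Segal spaces with a
    subcategory of $\Segnu^n$.
  \end{enumerate}
\end{thm}

Passing to the limit, we can regard $\CSS^n$ as a subcategory of
$\Segnu^n$ for all $n\leq\infty$.

Finally, we need some facts about ordinary semisimplicial objects. We
write $|B|$ for the colimit in spaces, and call a map of semisimplicial
spaces a \emph{hypercover} if it has the right lifting property for all
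the inclusions $\partial\Delta^m\to\Delta^m$. Spaces are viewed as
constant semisimplicial spaces.

\begin{lemma}\label{kan}
  \leavevmode
  \begin{enumerate}[(i)]
  \item A hypercover $B\to A$ of a space induces an equivalence
    $|B|\simeq A$.
  \item If $p\colon B'\to B$ is a Kan fibration between Kan semisimplicial
    sets, then $B'\to B\times_{|B|}|B'|$ is a hypercover.
  \item The functor $|-|$ preserves the pullback of such a $p$ along any
    map $D\to B$ with $D$ Kan. If $p$ is a hypercover, then $|p|$ is an
    equivalence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i) see \cite[\S A.5]{SAG}. By \cite[Theorem 5.7]{RS} a Kan
  semisimplicial set admits degeneracies, and by \cite[\S 2]{Steimle}
  these can be lifted along a Kan fibration. So $p$ underlies a Kan
  fibration of Kan complexes, and (ii) is the usual homotopy lifting
  property. For (iii), part (ii) shows that both maps in
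  \[ B'\times_BD\to|B'|\times_{|B|}D\to|B'|\times_{|B|}|D| \]
  are hypercovers, so we can apply (i). If $p$ is a hypercover we apply
  (i) to $B'\to B\to|B|$.
\end{proof}

\section{Free Semicategories Are Strict}\label{sec:free}

Throughout this section we fix a set $I$ of directions. We will single out
a class of discrete presheaves that can be completed to strict
semicategories by Segal equivalences, and use it to prove
Theorem~\ref{introcover}.

\begin{defn}
  A \emph{complex} is a discrete presheaf $P$ presented as a well-ordered
  composite, starting from $\emptyset$, of pushouts of the inclusions
  $\Lambda^{\bk}\to\Delta^{\bk}$. An attached simplex is a
  \emph{generator} if it is a cube, and a \emph{composite} otherwise.
\end{defn}

\begin{remark}\label{subdivisions}
  Every simplex has a unique active face that is a cube. If this cube is
  $y$, we call the simplex a \emph{subdivision} of $y$. Attaching
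  $\Delta^{\bk}$ along $\Lambda^{\bk}$ adds precisely its active faces.
  Thus every cube $y$ of a complex has a unique subdivision $\sigma_y$
  among the attached simplices, and every subdivision of $y$ is an active
  face of $\sigma_y$ in a unique way.

  If $y$ has type $S$ and $\sigma_y$ has shape $\bk$, put
  $\Cut_i(y)=\{1<\cdots<k_i-1\}$ for $i\in S$. The subdivisions of $y$
  then correspond to the families of subsets $A_i\subseteq\Cut_i(y)$. If
  $y'$ is a face of $y$ that still involves the direction $i$, then
  $\sigma_y$ restricts to a subdivision of $y'$. This gives a
  \emph{strictly increasing} map $\Cut_i(y)\to\Cut_i(y')$, and restricting
  a subdivision to $y'$ amounts to taking images under these maps.
\end{remark}

\begin{defn}
  A \emph{grid} in a complex $P$ is a map $g\colon\Sp^{\bk}\to P$. For
  $1\leq a\leq k_i$, the cubes of $\Sp^{\bk}$ (of all dimensions) whose
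  $i$th coordinate is the $a$th edge form a \emph{slab}. A \emph{cut} of
  $g$ in this slab is a choice of an element of $\Cut_i(gz)$ for each cube
  $z$ of the slab, compatible with passage to faces. A grid is
  \emph{irreducible} if it has no cuts.

  Given an active map $\phi\colon\bk\to\bl$, the image of each cube of
  $\Sp^{\bk}$ spans an inert face of $\Delta^{\bl}$, which we call its
  \emph{block}. Let $R_\phi$ be the union of the blocks; it contains
  $\Sp^{\bl}$. A \emph{refinement} of $g$ is such a $\phi$ together with
  an extension of $g$ along $\Sp^{\bk}\to R_\phi$. Restricting it to
  $\Sp^{\bl}$ gives the \emph{refined grid}.
\end{defn}

Note that the cuts of a grid do not change when further simplices are
attached to $P$.

\begin{lemma}\label{cuts}
  A grid $g$ has finitely many cuts, and its refinements correspond
  bijectively to the sets $A$ of cuts. Write $g_A$ for the refined grid.
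  If $g_A$ is irreducible, then $A$ is the set of all cuts.
\end{lemma}
\begin{proof}
  The cubes of a slab form a connected poset, and the maps between the
  finite ordered sets $\Cut_i(gz)$ are strictly increasing. So two cuts in
  the same slab compare in the same way at every $z$. Hence the cuts in a
  slab form a linearly ordered set that embeds in each $\Cut_i(gz)$.

  Since $R_\phi$ is the colimit of its blocks, a refinement is a family of
  subdivisions of the cubes $gz$ that is compatible with faces. By
  Remark~\ref{subdivisions} this is a family of subsets
  $A_i(z)\subseteq\Cut_i(gz)$ that are carried bijectively to one another
  within each slab. Taking the $r$th element of each subset gives a cut,
  so such families are the same as sets of cuts.

  If $A\subsetneq A'$, with active maps $\phi$ and $\phi'$, then
  $\phi'=\psi\phi$ for a non-identity active map $\psi$, and the first
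  refinement is the restriction of the second along $\psi$. Restricting
  the second to $R_\psi\subseteq R_{\phi'}$ gives a non-trivial refinement
  of $g_A$, so $g_A$ has a cut.
\end{proof}

\begin{defn}
  A complex is \emph{reduced} if the spines of its attached simplices are
  irreducible and pairwise distinct.
\end{defn}

Attaching generators to a reduced complex, along arbitrary boundaries,
gives a reduced complex.

\begin{lemma}\label{reduced}
  The following hold in a reduced complex.
  \begin{enumerate}[(i)]
  \item A simplex is determined by its spine.
  \item Every refinement of the spine of a simplex $\sigma$ extends to a
    simplex that has $\sigma$ as an active face.
  \item Refining any grid by all of its cuts gives an irreducible grid.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\sigma=\phi^*\sigma_y$ with $\phi$ active, and let $g$ be the
  spine of $\sigma$. Then $\sigma_y|_{R_\phi}$ is a refinement of $g$
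  whose refined grid is irreducible, so by Lemma~\ref{cuts} it is the
  refinement by all cuts. Thus $g$ determines $\phi$ and the spine of
  $\sigma_y$, and the latter determines $\sigma_y$. This proves (i).
  Moreover, every other refinement of $g$ is obtained by omitting cuts,
  and so extends to an active face of $\sigma_y$ containing $\sigma$. This
  proves (ii).

  For (iii), let $A$ be the set of all cuts of a grid $g$, and suppose
  $g_A$ has a non-trivial refinement. For each cube $z$ in the domain of
  $g$, the part of $g_A$ in the block of $z$ is the spine of a subdivision
  of $gz$. By (ii), the given refinement of this part extends to a finer
  subdivision of $gz$. By (i), these subdivisions are compatible with
  faces. They therefore form a refinement of $g$ with more cuts than $A$,
  which is impossible.
\end{proof}

\begin{propn}\label{completion}
  Every reduced complex $P$ can be enlarged, by attaching only composites,
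  to a reduced complex $\overline P$ that is a strict semicategory. In
  particular, $P\to\overline P$ is a Segal equivalence, so the
  semicategory freely generated by $P$ in $\PSh^I$ is discrete.
\end{propn}
\begin{proof}
  Consider the maps $\Lambda^{\bl}\to P$, with some $l_i\geq2$, whose
  restriction to $\Sp^{\bl}$ is irreducible and is not the spine of a
  simplex of $P$. Such a map is determined by this restriction, by
  Lemma~\ref{reduced}(i) applied to the proper inert faces. Attaching a
  composite along each of these maps thus gives a reduced complex. We
  repeat this countably many times and let $\overline P$ be the union.

  By Lemma~\ref{reduced}(i), it remains to show that every grid $g$ in
  $\overline P$ is a spine. Let $t(y)$ be the ordinal at which the cube
  $y$ is attached. We define the \emph{size} of $g$ to be the natural sum
  of the ordinals $\omega^{t(gz)}$ over the top-dimensional cubes $z$ of
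  its domain, and argue by induction on the size. All cubes of $\sigma_y$
  other than $y$ are attached before $y$. Hence refining a grid does not
  increase its size, and restricting it to a proper inert face strictly
  decreases its size.

  Let $g'\colon\Sp^{\bl}\to\overline P$ be the refinement of $g$ by all
  cuts, with active map $\phi$. If $g'$ is the spine of $\sigma'$, then
  $\sigma'$ agrees with the refinement on every block by
  Lemma~\ref{reduced}(i), and so $g$ is the spine of $\phi^*\sigma'$. It
  is therefore enough to treat $g'$, and we may assume some $l_i\geq2$. By
  induction, the restriction of $g'$ to each proper inert face is the
  spine of a simplex. These simplices are unique, so they assemble to a
  map $\Lambda^{\bl}\to\overline P$, which factors through a finite stage
  of the construction. Since $g'$ is irreducible by
  Lemma~\ref{reduced}(iii), it is a spine at the next stage.

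  The last assertion follows from Remark~\ref{segaleq}.
\end{proof}

Theorem~\ref{introcover} is the case $P=\emptyset$ of the next result.

\begin{thm}\label{resolution}
  Let $P\to X$ be a map from a reduced complex to an $I$-fold
  semicategory. It factors as $P\subseteq Y\to X$, where $Y$ is a reduced
  complex extending $P$, $Y$ is a strict semicategory, and $Y\to X$ is a
  cover.
\end{thm}
\begin{proof}
  For every finite $S$, choose a point in each component of
  $P(\partial\square^S)\times_{X(\partial\square^S)}X_S$ and attach a
  corresponding generator to $P$. This gives a reduced complex $P'$ over
  $X$. The map to $X$ extends over $\overline{P'}$ by
  Proposition~\ref{completion}. Repeat this countably many times and let
  $Y$ be the union. Spines and boundaries of cubes are finite, so $Y$ is a
  strict semicategory and $Y\to X$ is a cover.
\end{proof}

\begin{cor}\label{diagrams}
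  Let $J$ be a finite poset in which any two elements with a common lower
  bound have a meet. Every $J$-diagram $X$ of $I$-fold semicategories
  admits an objectwise cover by a $J$-diagram of strict ones.
\end{cor}
\begin{proof}
  We construct $Y_a\to X_a$ by induction on $a\in J$, applying
  Theorem~\ref{resolution} to the map $P_a:=\colim_{b<a}Y_b\to X_a$. Each
  simplex is then created at a unique index, and $Y_b$ consists of the
  simplices created at indices $\leq b$. So the colimit $P_a$, formed in
  $\PSh^I$, is the union of the subcomplexes $Y_b$, and $Y_b\cap Y_c$ is
  either empty or $Y_{b\wedge c}$.

  We must check that $P_a$ is reduced. Irreducibility is inherited from
  the $Y_b$. If attached simplices of $Y_b$ and $Y_c$ have the same spine,
  then this spine lies in the semicategory $Y_{b\wedge c}$, and both
  simplices equal its filler there.
\end{proof}

\begin{warning}
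  Proposition~\ref{completion} has no analogue with identities: a square
  with degenerate boundary generates a free $E_2$-algebra, which is not
  discrete. It also matters that the lower-dimensional cubes are freely
  generated, since an Eckmann--Hilton phenomenon already occurs in double
  semigroups \cite{KockComm}.
\end{warning}

\section{Segal Spaces from Strict Semicategories}\label{sec:segal}

We now turn to the converse problem of recovering a globular semicategory
from a strict cover. The idea is to use far-away directions as homotopy
coordinates, so we start by describing simplices in cubical terms.

\begin{defn}
  Let $Q=\{q_1<q_2<\cdots\}$ be an infinite set of directions. We define a
  graph $C^m\in\PSh^Q$, the cubical subdivision of the barycentric
  subdivision of the $m$-simplex. Its cubes are the pairs
  $\sigma\subseteq\tau$ of non-empty chains of non-empty subsets of $[m]$.
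  The cube $(\sigma,\tau)$ has type
  $\{q_{|A|}:A\in\tau\setminus\sigma\}$, and its source and target in
  direction $q_{|A|}$ are $(\sigma,\tau\setminus\{A\})$ and
  $(\sigma\cup\{A\},\tau)$. This is functorial in $[m]\in\Dinj$, and we
  extend it by colimits to a functor $C$ from semisimplicial sets to
  graphs.
\end{defn}

The graph $C^0$ is a point, and $C\partial\Delta^m$ is the subgraph of
$C^m$ on the cubes with $[m]\notin\tau$.

\begin{lemma}\label{horns}
  The functor $C$ takes each horn inclusion to a composite of pushouts of
  box inclusions.
\end{lemma}
\begin{proof}
  The barycentric subdivision of a simplex collapses simplicially onto
  that of any horn. It thus suffices to consider an elementary expansion,
  which adds two non-empty chains $\tau\setminus\{v\}$ and $\tau$. Choose
  $w\in\tau\setminus\{v\}$. First add the cubes $(\sigma,\tau)$ with
  $v\in\sigma$ and $w\notin\sigma$, each with its face
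  $(\sigma\cup\{w\},\tau)$. Then add the cubes $(\sigma,\tau)$ with
  $v\notin\sigma$, each with its face $(\sigma,\tau\setminus\{v\})$. If in
  both steps we proceed by increasing dimension, all other faces of the
  cube being added are already present.
\end{proof}

\begin{notation}\label{probe}
  Let $I=V\amalg Q$ with $Q$ infinite. For $Z\in\PSh^V$ we write
  $Z^c\in\PSh^I$ for its extension that is constant in the directions of
  $Q$; this functor has a left adjoint $\colim_Q$. Since $C^m$ is a
  subdivision of a simplex, for a semisimplicial set $B$ we have
  \begin{equation}\label{eq:probe}
    Z^c(K\boxtimes CB)\simeq\Map(|B|,Z(K)).
  \end{equation}
  Given a strict $I$-fold semicategory $Y$ and a discrete $K\in\PSh^V$,
  define a semisimplicial set $\Pi(K)$ and a presheaf $\widehat Y\in\PSh^V$
  by
  \[ \Pi(K)_m=Y(K\boxtimes C^m),\qquad
     \widehat Y_{\bk}=|\Pi(\Delta^{\bk})|. \]
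  The inclusion of vertices gives a map $Y|_V\to\widehat Y$.
\end{notation}

\begin{lemma}\label{hat}
  Suppose that $Y$ fills all boxes open in directions of $Q$.
  \begin{enumerate}[(i)]
  \item We have $\widehat Y(K)\simeq|\Pi(K)|$ for finite graphs $K$, the
    presheaf $\widehat Y$ is a semicategory, and $Y|_V\to\widehat Y$ is a
    cover.
  \item Let $j\in S\subseteq V$. If $Y$ fills the boxes open in direction
    $j$ of all types contained in $S\cup Q$, then both face maps
    $\widehat Y_S\to\widehat Y_{S\setminus j}$ are equivalences.
  \item A map $Y\to Z^c$ naturally induces a map $\widehat Y\to Z$ under
    $Y|_V$. This is an equivalence if $Z$ is a semicategory and
    $Y\to Z^c$ is a cover.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For an inclusion of graphs $K\subseteq K'$, the map $\Pi(K')\to\Pi(K)$
  is a Kan fibration by Lemma~\ref{horns}, and $\Pi(\emptyset)$ is
  terminal. The formula for $\widehat Y(K)$ now follows from
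  Lemma~\ref{kan}(iii), by induction on the number of cubes of $K$. Since
  $\Pi(\Delta^{\bk})\cong\Pi(\Sp^{\bk})$, we see that $\widehat Y$ is a
  semicategory. The cover condition is the degree $0$ part of
  Lemma~\ref{kan}(ii) for $\Pi(\square^S)\to\Pi(\partial\square^S)$.

  In (ii), the pushout-product of a face inclusion
  $\square^{S\setminus j}\to\square^S$ with $C\partial\Delta^m\to C^m$ is
  built from boxes of the given kind. So
  $\Pi(\square^S)\to\Pi(\square^{S\setminus j})$ is a hypercover, and
  Lemma~\ref{kan}(iii) applies.

  In (iii), equation \eqref{eq:probe} gives natural maps
  $\Pi(K)\to Z(K)$. If $Y\to Z^c$ is a cover and $K$ is a graph, this map
  is a hypercover. Taking $K$ to be a spine, we conclude by
  Lemma~\ref{kan}(i).
\end{proof}

\begin{propn}\label{colimcover}
  Suppose that $Y$ fills all boxes open in directions of $Q$. Then
  $Z=\colim_QY$ is a semicategory equivalent to $\widehat Y$, and
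  $Y\to Z^c$ is a cover. Moreover, any cover $Y\to(Z')^c$ induces an
  equivalence $Z\simeq Z'$.
\end{propn}
\begin{proof}
  Partition $Q$ into infinite sets $Q_1,Q_2,\ldots$, and put
  $V_r=V\cup Q_1\cup\cdots\cup Q_{r-1}$. We apply Lemma~\ref{hat} to
  $Y|_{V_{r+1}}$ and the decomposition $V_{r+1}=V_r\amalg Q_r$. This gives
  a semicategory $\widehat Y_r\in\PSh^{V_r}$ and maps
  \[ Y|_{V_r}\to\widehat Y_r\to\colim_{Q_r}Y|_{V_{r+1}}, \]
  the first of which is a cover. By Lemma~\ref{hat}(ii) and
  Remark~\ref{constant}, $\widehat Y_r$ is the constant extension of a
  $V$-fold semicategory $Z_r$. Put $Y_r=\colim_{V_r\setminus V}Y|_{V_r}$.
  Taking colimits over the directions of $V_r\setminus V$, we get a
  factorization $Y_r\to Z_r\to Y_{r+1}$ of the canonical map. Hence
  \[ Z\simeq\colim_rY_r\simeq\colim_rZ_r \]
  is a semicategory. For fixed $s$, the map $Y|_{V_s}\to Z^c$ is the
  filtered colimit of the covers $Y|_{V_s}\to Z_r^c$ with $r\geq s$. Every
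  finite set of directions lies in some $V_s$, so $Y\to Z^c$ is a cover.
  The remaining claims follow from Lemma~\ref{hat}(iii), applied to $Z$
  and $Z'$.
\end{proof}

\begin{defn}
  A strict $\N$-fold semicategory is \emph{weakly globular} if it fills
  the boxes of type $S$ open in direction $j$ whenever
  $\ang{j}\not\subseteq S$. We write $\Str$ for the ordinary category of
  these.
\end{defn}

\begin{defn}
  For $X\in\PSh^{\N}$ and $N<M$, let $Q(M)=\{M+1,M+2,\ldots\}$ and
  \[ T_{N,M}X=\colim_{Q(M)}X|_{\ang{N}\cup Q(M)}\in\PSh^{\ang{N}}. \]
  There are natural maps $T_{N,M+1}X\to T_{N,M}X$ under $X|_{\ang{N}}$.
  The limits of these towers are compatible with restriction in $N$. They
  therefore define an object $TX\in\PSh^{\N}$ and a natural map
  $\eta\colon X\to TX$.
\end{defn}

\begin{propn}\label{reflection}
  \leavevmode
  \begin{enumerate}[(i)]
  \item If $Y\in\Str$, then $TY$ is a globular semicategory and $Y\to TY$
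    is a cover.
  \item If $Y$ is strict, $X$ is globular, and $Y\to X$ is a cover, then
    $Y\in\Str$ and $TY\simeq TX\simeq X$.
  \item For $Y\in\Str$ and $X$ globular, $\eta$ induces an equivalence
    $\Map(TY,X)\simeq\Map(Y,X)$.
  \end{enumerate}
\end{propn}
\begin{proof}
  The set $\ang{N}\cup Q(M)$ omits the direction $M$. So in (i) the
  restriction of $Y$ to this set satisfies the hypothesis of
  Proposition~\ref{colimcover}, and covers the constant extension of the
  semicategory $T_{N,M}Y$. Restricting this cover to $\ang{N}\cup Q(M+1)$
  shows that $T_{N,M+1}Y\to T_{N,M}Y$ is an equivalence. Thus
  $TY|_{\ang{N}}\simeq T_{N,M}Y$, and so $TY$ is a semicategory covered by
  $Y$. It is globular by Lemma~\ref{hat}(ii).

  In (ii), $Y$ is weakly globular by Remark~\ref{constant}. The
  restriction of $X$ to $\ang{N}\cup Q(M)$ is constant in the directions
  of $Q(M)$. Hence $X\simeq TX$, and $TY\to TX$ is an equivalence by the
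  last part of Proposition~\ref{colimcover}.

  It follows that $T$ preserves the full subcategory spanned by $\Str$ and
  $\Segnu^\infty$, and that $\eta T$ and $T\eta$ are equivalences there.
  This gives (iii) by \cite[Proposition 5.2.7.4]{HTT}.
\end{proof}

\begin{thm}\label{localization}
  Let $\mathcal E$ be any subcategory of $\Segnu^\infty$, and let
  $\Str_{\mathcal E}\subseteq\Str$ be its preimage under $T$. Then $T$
  induces an equivalence
  \[ \Str_{\mathcal E}[\mathrm{covers}^{-1}]\isoto\mathcal E. \]
\end{thm}
\begin{proof}
  Let $W$ be the class of maps in $\Str_{\mathcal E}$ inverted by $T$. We
  first show that $T$ is the localization at $W$. By
  \cite[Theorem 3.8]{MazelGee}, this localization is the $\infty$-category
  generated by the simplicial space of classifying spaces
  $|\Fun([m],\Str_{\mathcal E})^W|$, where the superscript restricts to
  natural transformations with components in $W$. It thus suffices to show
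  that
  \[ |\Fun([m],\Str_{\mathcal E})^W|\to\Map([m],\mathcal E) \]
  has contractible fibres. By Proposition~\ref{reflection}, the fibre at
  $X\colon[m]\to\mathcal E$ is the classifying space of the full
  subcategory $\mathcal R\subseteq\Fun([m],\PSh^{\N})_{/X}$ spanned by the
  objectwise covers with strict domain.

  By Corollary~\ref{diagrams} there is an object $Y_0\in\mathcal R$. By
  simplicial approximation, any map from a sphere to $|\mathcal R|$ is
  represented by a functor $F\colon J\to\mathcal R$, where $J$ is the
  poset of non-empty faces of a triangulation. The poset $J\times[m]$
  satisfies the hypothesis of Corollary~\ref{diagrams}, so there is an
  objectwise cover $F'\to F\times_XY_0$ with $F'$ strict. Then $F'$ is a
  functor $J\to\mathcal R$, and the natural transformations
  $F\leftarrow F'\to Y_0$ show that $F$ is null-homotopic. Hence
  $|\mathcal R|$ is contractible.

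  Covers lie in $W$ by Proposition~\ref{reflection}(ii). It remains to see
  that a functor that inverts covers inverts every $f\colon Y\to Y'$ in
  $W$. Put $X=TY'$, which is covered by both $Y$ and $Y'$. Using
  Theorem~\ref{resolution}, choose a cover $p\colon P\to Y$ by a strict
  semicategory that is a reduced complex, and factor $(p,fp)$ as
  \[ P\subseteq P'\to Y\times_XY' \]
  with $P'$ strict and the second map a cover. The projections $P'\to Y$
  and $P'\to Y'$ are covers. So the functor inverts $P\to P'$, hence $fp$,
  and hence $f$.
\end{proof}

\begin{cor}\label{spaces}
  Geometric realization exhibits the $\infty$-category of spaces as the
  localization, at the covers, of the category of strict $\N$-fold
  semicategories that fill all boxes.
\end{cor}
\begin{proof}
  Let $\mathcal E$ be the full subcategory of constant presheaves, which
  is equivalent to spaces. If $TY$ is constant, then $Y$ fills all boxes
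  by Remark~\ref{constant}. Conversely, if $Y$ fills all boxes then it
  covers its realization by Proposition~\ref{colimcover} with
  $V=\emptyset$, and so this realization is $TY$.
\end{proof}

\section{Quasi-Unital Strict Semicategories}\label{sec:units}

To deduce Theorem~\ref{main}, it remains to describe the preimage of
$\CSS^\infty$ under $T$ in elementary terms. We do this with a filling
condition for thin boxes, in the style of the complicial sets of
\cite{Verity}.

\begin{defn}\label{def:qu}
  Let $Y$ be a strict $\N$-fold semicategory. A \emph{diagram} in $Y$ is a
  map $K\to Y$ from a finite graph. Two diagrams of shape $K$ are
  \emph{homotopic} if they are the two ends of a diagram of shape
  $K\boxtimes\square^{\{l\}}$, for some $l\geq 2$ such that all directions
  of $K$ lie in $\ang{l-2}$.

  Let $E$ be a set of cells of $Y$ of positive dimension. A diagram is
  \emph{$j$-thin} if it sends all cells of dimension $\geq j$ to $E$. We
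  say that $E$ is a \emph{set of equivalences} if:
  \begin{enumerate}[(E1)]
  \item Every $j$-thin box open in direction $j$ has a $j$-thin filler.
  \item $E$ is closed under all compositions and under homotopy. Moreover,
    if $x,y,z$ are $k$-cells with $x\circ_ky$ and $y\circ_kz$ in $E$, then
    $y\in E$.
  \item If $e$ and $x$ are diagrams of shape $K\boxtimes\square^{\{j\}}$
    and $e$ is $j$-thin, then each of $e\circ_jx$ and $x\circ_je$ is
    homotopic to $x$ whenever it is defined.
  \end{enumerate}
  We say that $Y$ is \emph{quasi-unital} if it admits a set of
  equivalences.
\end{defn}

\begin{remark}
  If $\ang{j}\not\subseteq S$, then a box of type $S$ has no cells of
  dimension $\geq j$. So (E1) implies that $Y$ is weakly globular. For an
  example, take the commutative cubes in an ordinary category whose edges
  in directions other than $1$ are isomorphisms, and let $E$ consist of
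  the isomorphisms and all higher cells.
\end{remark}

\begin{lemma}\label{homotopy}
  Let $Y\in\Str$ and $X=TY$. For a finite graph $K$, the map
  $Y(K)\to\pi_0X(K)$ is surjective, and two diagrams have the same image
  if and only if they are homotopic.
\end{lemma}
\begin{proof}
  For $l$ as in Definition~\ref{def:qu}, globularity identifies the map
  $X(K\boxtimes\square^{\{l\}})\to X(K)\times X(K)$ with the diagonal. Both
  claims now follow by lifting along the cover $Y\to X$.
\end{proof}

The homotopy-coherent counterpart of a set of equivalences is an $n$-fold
variant of the markings used by Harpaz \cite{Harpaz}.

\begin{defn}
  Let $X\in\Segnu^n$, where $n\leq\infty$, and suppose we are given unions
  of components $E_k\subseteq X_{\ang{k}}$ for $k\in\ang{n}$. Let
  $X_S^{(j)}\subseteq X_S$ consist of the cubes whose faces of type
  $\ang{k}$ (including the cube itself) lie in $E_k$ for all $k\geq j$. We
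  call $(E_k)$ a \emph{marking} if:
  \begin{enumerate}[(M1)]
  \item Each $E_k$ is closed under all compositions, and contains $y$
    whenever it contains $x\circ_ky$ and $y\circ_kz$.
  \item For $j\in S$, both face maps $X_S^{(j)}\to X_{S\setminus j}$ are
    equivalences.
  \item For $j\in S$, the composition maps from
    $X_S^{(j)}\times_{X_{S\setminus j}}X_S$ and
    $X_S\times_{X_{S\setminus j}}X_S^{(j)}$ to $X_S$ are equivalences.
  \end{enumerate}
\end{defn}

\begin{remark}\label{idempotent}
  Assume (M1) and (M2). By (M1) the spaces $X_S^{(j)}$ form a
  subsemicategory $X^{(j)}\subseteq X$, which agrees with $X$ where
  $k_j=0$. By (M2) it is constant in direction $j$. View $X$ as a
  semisimplicial object $X_\bullet$ in direction $j$. We then have a map
  from the constant semisimplicial object on $X_0$ to $X_\bullet$; let
  $u\colon X_0\to X_1$ be its component in degree $1$.

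  Let $\lambda\colon X_1\to X_1$ be composition with $u$ on one side. The
  $3$-simplices with spine $(u,u,x)$ give a homotopy
  $h\colon\lambda^2\simeq\lambda$. The $4$-simplices with spine
  $(u,u,u,x)$ identify the two resulting homotopies
  $\lambda^3\simeq\lambda$, so that $\lambda h\simeq h\lambda$. Condition
  (M3) says that $\lambda$ and its analogue on the other side are
  equivalences.
\end{remark}

\begin{propn}\label{marked}
  For $n\leq\infty$, marking the invertible cells gives an equivalence
  from $\CSS^n$ to the $\infty$-category of marked objects of $\Segnu^n$
  and maps that preserve the markings.
\end{propn}
\begin{proof}
  The case $n=\infty$ follows from the others by passing to the limit, so
  let $n$ be finite. Suppose $X\in\CSS^n$. We claim that the degeneracy
  $X_{S\setminus j}\to X_S$ is an equivalence onto $X_S^{(j)}$. Let $m$ be
  maximal with $\ang{m}\subseteq S$. If $m<j$ the claim holds by
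  globularity. Otherwise globularity identifies this map with the iterated
  degeneracy $X_{\ang{j-1}}\to X_{\ang{m}}$, and the claim follows from
  completeness. Conditions (M2) and (M3) and closure under composition
  follow from the claim, and the rest of (M1) is a standard property of
  invertible morphisms. So the functor is well defined.

  We show that it is an equivalence by induction on $n$, the case $n=0$
  being trivial. View a marked object $X$ as a semisimplicial object
  $X_\bullet$ in direction $1$. Then $X_0$ is constant, and $X_1$ is
  marked by $E_2,\ldots,E_n$. By induction both lie in
  $\mathcal C=\CSS^{n-1}$. Hence so do the iterated pullbacks $X_k$, whose
  invertible cells are the tuples of marked cells. All face maps preserve
  these by (M1), so $X_\bullet$ is a semisimplicial object of
  $\mathcal C$ satisfying the Segal condition.

  The map $u$ of Remark~\ref{idempotent} for $j=1$ preserves markings, so
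  it is a morphism of $\mathcal C$. Since $\lambda^2\simeq\lambda$ and
  $\lambda$ is an equivalence, we have $\lambda\simeq\id$, and likewise on
  the other side. Thus $u$ is a quasi-unit, and by
  Theorem~\ref{haugseng}(i) $X_\bullet$ extends to a category object of
  $\mathcal C$ with degeneracy $u$. In particular, the degeneracy
  $X_\emptyset\to X_{\ang{1}}$ is an equivalence onto $E_1$. The last part
  of (M1) shows that $E_1$ contains all invertible $1$-cells, so $X$ is
  complete. This proves essential surjectivity.

  A map of marked objects restricts to a map of the subobjects $X^{(1)}$,
  and so commutes with the quasi-units. Full faithfulness therefore
  follows from Theorem~\ref{haugseng}(i) and the inductive hypothesis.
\end{proof}

\begin{propn}\label{transfer}
  Let $Y\in\Str$ and $X=TY$. Taking preimages gives a bijection from the
  markings of $X$ to the sets of equivalences in $Y$.
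\end{propn}
\begin{proof}
  By Lemma~\ref{homotopy}, sets $E$ of cells closed under homotopy
  correspond to unions of components $E_k\subseteq X_{\ang{k}}$. Strings
  of composable cells can be lifted to $Y$, so (E2) is equivalent to (M1).

  Suppose $(E_k)$ is a marking. A $j$-thin box open in direction $j$ maps
  to $X^{(j)}$, which is constant in direction $j$. The box can therefore
  be filled there, and lifting the filler to $Y$ gives (E1). By
  Proposition~\ref{marked}, a $j$-thin diagram $e$ as in (E3) becomes
  degenerate in direction $j$ in $X$. So its composite with $x$ lies in
  the same component as $x$, and (E3) follows from Lemma~\ref{homotopy}.

  Conversely, suppose $E$ is a set of equivalences, and fix
  $j\in S\subseteq\ang{N}$. We use Notation~\ref{probe} with $V=\ang{N}$
  and $Q=Q(N+1)$, so that $X_S\simeq|\Pi(\square^S)|$. The direction $N+1$
  is omitted, so every cell of $\square^S\boxtimes C^m$ is the product of
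  a cell of $\square^S$ with a vertex. Hence $X_S^{(j)}$ is the
  realization of the union of components of $\Pi(\square^S)$ formed by the
  $j$-thin diagrams. By (E1), as in the proof of Lemma~\ref{hat}(ii), both
  maps from this union to $\Pi(\square^{S\setminus j})$ are hypercovers.
  This proves (M2).

  For (M3) we must show that the map $\lambda\colon X_S\to X_S$ of
  Remark~\ref{idempotent} is an equivalence; the other side is symmetric.
  Let $B$ be a finite semisimplicial set and $f\colon|B|\to X_S$ a map,
  and put $K=\square^{S\setminus j}\boxtimes CB$. By \eqref{eq:probe}, $f$
  and $u$ define a composable pair of maps
  $K\boxtimes\square^{\{j\}}\to X$. Lift this to a composable pair $(e,x)$
  in $Y$. Then $e$ is $j$-thin, so (E3) gives $\lambda f\simeq f$. It
  follows that $\lambda$ is the identity on $\pi_0$ and is injective on
  all homotopy groups.

  Every component of $X_S$ thus contains a point $y=\lambda x$. Transport
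  along the path $h_x$ from $\lambda y$ to $y$ turns $\lambda_*$ into an
  injective endomorphism $\phi$ of $\pi_q(X_S,y)$. Its square is
  $\lambda_*^2$ followed by transport along $\lambda(h_x)$ and $h_x$. But
  $\lambda(h_x)\simeq h_y$, and $\lambda_*^2$ followed by transport along
  $h_y$ is $\lambda_*$. Therefore $\phi^2=\phi$, so $\phi=\id$ and
  $\lambda$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Propositions~\ref{marked} and~\ref{transfer}, a strict $\N$-fold
  semicategory $Y$ is quasi-unital if and only if $Y\in\Str$ and $TY$ lies
  in the subcategory $\CSS^\infty\subseteq\Segnu^\infty$. In that case the
  equivalences of $Y$ are the cells that become invertible in $TY$. In
  particular, the set of equivalences is unique by
  Theorem~\ref{haugseng}(ii). Since $Y\to TY$ is surjective on components
  of cells, a morphism $f$ preserves equivalences if and only if $Tf$
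  preserves markings, that is, lies in $\CSS^\infty$. Hence
  $\Strqu^n=\Str_{\mathcal E}$ for $\mathcal E=\Cat_{(\infty,n)}$. The
  result now follows from Theorem~\ref{localization} and
  Proposition~\ref{reflection}(i).
\end{proof}

\begin{remark}
  Definition~\ref{def:qu} does not ask for any endomorphisms, but weak
  identities in the usual sense do exist. Lifting the degeneracies of $TY$
  along the cover gives, for each cube $y$ of type $S$ and each
  $j\notin S$, a $j$-thin cube from $y$ to $y$ in direction $j$. These
  cubes can be chosen compatibly with faces.
\end{remark}

\begin{remark}
  Theorem~\ref{localization} applies equally to every full subcategory of
  $\Cat_{(\infty,n)}$. For example, the weak $n$-categories are the
  $(\infty,n)$-categories whose spaces of $n$-cells with fixed boundary
  are discrete. Their $\infty$-category is thus a localization of the
  category of those $Y\in\Strqu^n$ in which every map
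  $\partial\square^{\ang{k}}\to Y$ with $k\geq n+2$ extends to a $k$-cell.
\end{remark}

We end by checking that the identities really have to be weak.

\begin{propn}\label{strictunits}
  Suppose that $Y$ fills all boxes and underlies a strict $\N$-fold
  \emph{category}, and let $A$ be the space $TY$. Then the identity
  component of $\Omega^2A$, at any base point, is a product of
  Eilenberg--Mac\,Lane spaces. In particular, $A$ is not the $2$-sphere.
\end{propn}
\begin{proof}
  Use Notation~\ref{probe} with $V=\ang{2}$. The identities of an object
  of $Y$ give a map from the terminal semisimplicial set to
  $\Pi(\partial\square^{\ang{2}})$. Let $F$ be the fibre of
  $\Pi(\square^{\ang{2}})$ over it. By Lemma~\ref{kan}(iii) we have
  $|F|\simeq\Omega^2A$. By the Eckmann--Hilton argument, $\circ_1$ and
  $\circ_2$ make $F$ a semisimplicial commutative monoid. Realization
  preserves finite products of Kan objects, so $|F|$ is a model in spaces
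  for the ordinary algebraic theory of commutative monoids. It is thus
  equivalent to a simplicial commutative monoid \cite{Badzioch}, and a
  connected one is a product of Eilenberg--Mac\,Lane spaces. This fails
  for $\Omega^2S^2$, where composition with the Hopf map is non-zero on
  $\pi_2$.
\end{proof}

\begin{warning}\label{warn:globular}
  In the formulations of Simpson \cite{Simpson} and Kock \cite{KockFair}
  cells are globes. In our terms, this means that the side faces of a cell
  are required to be strictly degenerate. We treat these side faces like
  all other identities and let them be weak, and this is what allows them
  to be freely generated in \S\ref{sec:free}. Theorem~\ref{main} therefore
  makes no claim about the strictly globular versions of the conjecture.
\end{warning}

\begin{remark}
  The idea of relaxing globularity is due to Paoli \cite{Paoli}, from whom
  we have borrowed the term ``weakly globular''. She models weak
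  $n$-categories by $n$-fold categories \emph{with} strict identities, in
  the tradition of Loday's models for homotopy types \cite{Loday}. This is
  consistent with Proposition~\ref{strictunits}, because her models are
  not required to fill boxes, so a morphism need not be represented by a
  single cube with a prescribed boundary. Caviglia and Horel
  \cite{CavigliaHorel} rigidify $n$-fold Segal spaces to $n$-fold
  categories in simplicial sets; there the invertible higher morphisms
  remain simplicial and have no strict composition.
\end{remark}

\end{document}
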